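\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\ti}{\tilde\imath}
\newcommand{\tj}{\tilde\jmath}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Classification of uniform Roe algebras by their projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the ordered $K_0$-group with unit classifies the uniform Roe algebras of all bounded geometry metric spaces of asymptotic dimension zero, and that the order cannot be dropped. This answers a question of Li and Liao, who treated locally finite groups.

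In positive dimension $K_0$ is not a complete invariant, and we use the Murray--von Neumann semigroup instead. We show that this semigroup determines any connected graph of bounded degree up to quasi-isometry, and that together with the class of the unit it determines the graph up to bi-Lipschitz equivalence. In particular it classifies the uniform Roe algebras of all finitely generated groups.
\end{abstract}

\section{Introduction}

The uniform Roe algebra $C^*_u(X)$ of a bounded geometry metric space $X$ remembers the large-scale geometry of $X$. After work of \v Spakula--Willett \cite{SW} and White--Willett \cite{WW} on spaces with property A, it was shown in \cite{BBFKVW} that Morita equivalent uniform Roe algebras come from coarsely equivalent spaces. Recently Vignati \cite{Vig} proved that isomorphic ones come from bijectively coarsely equivalent spaces. These theorems start from an isomorphism of (stabilized) algebras. Classification asks for more, namely that an isomorphism of a $K$-theoretic invariant should suffice.

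Li and Liao \cite[Theorem 4.11]{LL} proved such a theorem for countable locally finite groups, by reading Protasov's supernatural number \cite{Pro} from the divisibility of $[1]_0$ in $K_0$. They observed that \cite{BZ} extends it to isometrically homogeneous spaces of asymptotic dimension zero, and an $\ell^p$ version was given in \cite{CL}. They asked whether it holds for all bounded geometry spaces of asymptotic dimension zero \cite[Question 4.16]{LL}. Our first result is a complete answer.

\begin{thm}\label{thm:A}
Let $X$ and $Y$ be bounded geometry metric spaces of asymptotic dimension zero. The following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are bijectively coarsely equivalent;
\item some $*$-isomorphism $C^*_u(X)\to C^*_u(Y)$ maps $\ell^\infty(X)$ onto $\ell^\infty(Y)$;
\item $C^*_u(X)\cong C^*_u(Y)$;
\item $(K_0(C^*_u(X)),K_0(C^*_u(X))^+,[1]_0)\cong(K_0(C^*_u(Y)),K_0(C^*_u(Y))^+,[1]_0)$.
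\end{enumerate}
Moreover, $X$ and $Y$ are coarsely equivalent if and only if the two $K_0$-groups are isomorphic as ordered groups.
\end{thm}

The fifth condition of Li and Liao, in which the order is omitted, is strictly weaker in this generality (Example \ref{ex}).

Theorem \ref{thm:A} fails in dimension one. Indeed $K_0(C^*_u(X))=0$ for every non-amenable $X$ of asymptotic dimension at most one \cite{LW}; see \cite[Remark 4.15]{LL}. Write $V(X)$ for the Murray--von Neumann semigroup of projections in matrix algebras over $C^*_u(X)$. In dimension zero $V(X)$ is the positive cone of $K_0$, so (4) says that $(V(X),[1])\cong(V(Y),[1])$. In this form the classification survives in all dimensions, for graphs.

\begin{thm}\label{thm:B}
Let $X$ and $Y$ be connected graphs of bounded degree. The following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are bi-Lipschitz equivalent;
\item some $*$-isomorphism $C^*_u(X)\to C^*_u(Y)$ maps $\ell^\infty(X)$ onto $\ell^\infty(Y)$;
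\item $C^*_u(X)\cong C^*_u(Y)$;
\item $(V(X),[1])\cong(V(Y),[1])$.
\end{enumerate}
Moreover, $X$ and $Y$ are quasi-isometric if and only if $V(X)\cong V(Y)$.
\end{thm}

\begin{cor}
For finitely generated groups $\Gamma$, the algebras $\ell^\infty(\Gamma)\rtimes_r\Gamma$ are classified up to isomorphism by the Murray--von Neumann semigroup with unit, and up to Morita equivalence by the semigroup alone.
\end{cor}

No exactness or other regularity is assumed, so for connected graphs Theorem \ref{thm:B} strengthens the rigidity theorems of \cite{BBFKVW,Vig}. The isomorphism in (4) is purely algebraic, and the proof uses no axioms beyond ZFC. This contrasts with the rigidity of Higson coronas \cite{VigH}, which depends on set theory.

Section 2 fixes notation and describes supports and ranks of projections. Section 3 proves Theorem \ref{thm:A} by a back-and-forth argument in the manner of Elliott \cite{Ell} and Krieger \cite{Kri}. In Section 4 we show that an isomorphism of semigroups acts on subsets and on sparse sequences of a graph. The main tool is a $2$-adic count of points, in the spirit of Specker \cite{Spe}. In Section 5 we turn this action into a map. The use of Hall's theorem and the Schr\"oder--Bernstein theorem at the end follows \cite{WW,Vig}.

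\section{Preliminaries}

A \emph{space} is a non-empty metric space of bounded geometry, and $C^*_u(X)$ is the norm closure of the finite propagation operators on $\ell^2(X)$. ``Almost all'' means all but finitely many. A sequence of points or sets \emph{escapes} if each finite set meets only finitely many of its terms. We write $N_r(A)$ for the closed $r$-neighbourhood of $A$, and $1_A$ for the projection onto $\ell^2(A)\otimes\C^n$. For subsets of $X$ we put:
\begin{itemize}
\item $A\preceq B$ if $A\setminus N_r(B)$ is finite for some $r$, and $A\sim B$ if $A\preceq B\preceq A$;
\item $A\perp B$ if $N_r(A)\cap N_r(B)$ is finite for all $r$, that is, if no infinite set is $\preceq$ both.
\end{itemize}

Let $[A]\in V(X)$ be the class of $1_A\in C^*_u(X)$. Then $[A]=[B]$ if there is a bijection $A\to B$ of bounded displacement. We give $V(X)$ its algebraic preorder. The class $\iota$ of a rank one projection is the unique non-zero class lying below all non-zero classes, so \emph{every isomorphism $V(X)\to V(Y)$ preserves $\iota$}. The multiples of $\iota$ are called \emph{compact}. We write $v\propto w$ if $v\le m(w+\iota)$ for some $m$. Bounded geometry gives $[N_r(A)]\propto[A]$.

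For a projection $p\in M_n(C^*_u(X))$ let $Z_\delta(p)=\{x:\|p1_{\{x\}}\|\ge\delta\}$. The next lemma is close to the description of ideals in \cite{CW}.

\begin{lem}\label{lem:supp}
Let $p\in M_n(C^*_u(X))$ be a projection and let $A\subseteq X$ be non-empty.
\begin{enumerate}
\item If $\|p1_{X\setminus A}\|<1$ then $[p]\le n[A]$. We have $[p]\propto[A]$ if and only if $\|p1_{X\setminus N_r(A)}\|\to0$ as $r\to\infty$.
\item $[A]\propto[p]$ if and only if $A\preceq Z_\delta(p)$ for some $\delta>0$.
\end{enumerate}
In particular $[A]\propto[B]$ if and only if $A\preceq B$. If $[A]\propto v+w$, then $A=A_1\cup A_2$ with $[A_1]\propto v$ and $[A_2]\propto w$.
\end{lem}

\begin{proof}
(1) If $\|p1_{X\setminus A}\|<1$, then $p1_Ap$ is invertible in the corner of $p$, so $[p]\le n[A]$. If $[p]\propto[A]$, then $p=b^*b$ with $b=1_Ab$, and we approximate $b$ by finite propagation operators.

(2) Suppose $[A]\propto[p]$. Replacing $p$ by a multiple of $p\oplus1_{\{x_0\}}$, we have $1_A=b^*b$ with $b=pb$. There is $R$ such that, for all $x\in A$, the unit vector $b\delta_x$ is within $1/2$ of its restriction to $B(x,R)$. Then $\|p1_{B(x,R)}\|\ge1/2$, so $B(x,R)$ meets $Z_\delta(p)$ for a $\delta$ independent of $x$.

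Conversely, for $x\in Z=Z_\delta(p)$ choose a unit vector $U\delta_x\in\delta_x\otimes\C^n$ with $\|pU\delta_x\|\ge\delta$. The operator $U^*pU\in C^*_u(Z)$ has diagonal at least $\delta^2$, and it is within $\delta^2/4$ of an operator of some propagation $R$. So its compression to a set $Z_0\subseteq Z$ with mutual distances greater than $R$ is invertible, and $[Z_0]\le[p]$. Finitely many such sets cover $Z$.

The last assertion follows from $Z_\delta(p\oplus q)=Z_\delta(p)\cup Z_\delta(q)$.
\end{proof}

We call $v=[p]$ a \emph{ghost} if no infinite set $A$ has $[A]\propto v$. By (2) this means that every $Z_\delta(p)$ is finite, which is the usual notion.

\begin{defn}
An infinite family $(F_i)_{i\in I}$ of disjoint non-empty finite sets is \emph{sparse} if for each $r$ only finitely many pairs $i\ne j$ have $d(F_i,F_j)\le r$. We write $F_S=\bigcup_{i\in S}F_i$ and $F=F_I$. A set is \emph{thin} if its singletons form a sparse family.
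\end{defn}

Every escaping sequence of non-empty finite sets has a sparse subsequence.

Let $(F_i)$ be sparse and $v\propto[F]$. Then $v$ is the class of a projection over the corner $C^*_u(F)$, unique up to equivalence there. This corner lies in the closure of the directed union of the algebras
$$B(\ell^2(F_S))\oplus\prod_{i\notin S}B(\ell^2(F_i))\qquad(S\subseteq I\text{ finite}).$$
Perturb the projection into a matrix algebra over one of them, take the ranks of the blocks, and distribute the first rank over $S$. This gives integers $\rk_iv\ge0$. They are well defined and additive in $v$, \emph{up to changing finitely many terms without changing their sum}. In particular $v+\iota\neq v$, and $v$ is compact if and only if almost all $\rk_iv$ vanish. The following hold for almost all $i$:
\begin{itemize}
\item $\rk_i[A]=|A\cap F_i|$ for $A\subseteq F$;
\item $\rk_iv\le m\rk_iw$ if $v\le mw+a\iota$ and $w\propto[F]$;
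\item if $v=v_1+v_2$ with $v_1\propto[F_S]$ and $v_2\propto[F_{I\setminus S}]$, then $\rk_iv_1=1_S(i)\rk_iv$.
\end{itemize}
Ranks are unchanged on passing to a subfamily that still supports $v$, and they add when members of the family are merged in finite groups.

\section{Spaces of asymptotic dimension zero}

In this section the spaces have asymptotic dimension zero. This means that for each $r$ the \emph{$r$-components}, the classes of the equivalence relation generated by $d(x,y)\le r$, are uniformly bounded. By \cite[Propositions 4.1 and 4.2]{LL}, $C^*_u(X)$ is the inductive limit of the products of the algebras $B(\ell^2(C))$ over the $r$-components $C$, and hence
$$K_0(C^*_u(X))=\ell^\infty(X,\Z)/H_X.$$
Here $H_X$ consists of the functions that, for some $r$, have sum zero on each $r$-component. The positive cone consists of the classes of non-negative functions, and it equals $V(X)$. Working in each $r$-component, for $r$ large, we get:
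\begin{enumerate}
\item[(a)] $[A]=[B]$ if and only if there is a bijection $A\to B$ of bounded displacement;
\item[(b)] if $[A]=v_1+\dots+v_n$ in $V(X)$, then $A=A_1\sqcup\dots\sqcup A_n$ with $[A_i]=v_i$.
\end{enumerate}

\begin{defn}
A \emph{tower system} on $X$ consists of finitely many non-empty sets $B_t\subseteq X$ and injections $\alpha_{t,a}:B_t\to X$ of bounded displacement, with $a$ in a non-empty finite set $L_t$, whose images partition $X$. These images are the \emph{levels}. The sets $\{\alpha_{t,a}(b):a\in L_t\}$, $b\in B_t$, are the \emph{columns}.

A \emph{refinement} is given by finitely many non-empty sets $D_u\subseteq X$ and injections $\gamma_{u,m}:D_u\to B_{t(u,m)}$ of bounded displacement, with $m$ in a non-empty finite set $M_u$. We require that, for each $t$, the images of those with $t(u,m)=t$ partition $B_t$. The refined system consists of the maps $\alpha_{t(u,m),a}\circ\gamma_{u,m}$.
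\end{defn}

The columns of a system are uniformly bounded, and refinements compose.

\begin{lem}\label{lem:refine}
Given $r$ and $A\subseteq X$, every tower system has a refinement in which each $r$-component lies in a column and $A$ is a union of levels.
\end{lem}

\begin{proof}
Choose $R\ge r$ such that every $R$-component $C$ is a union of columns. List these columns by their base points $b_m(C)\in B_{t_m}$. The \emph{type} of $C$ is the list $(t_m)_m$, together with the record of which points $\alpha_{t_m,a}(b_m(C))$ lie in $A$. There are finitely many types $u$. Let $D_u$ contain one point $x_C$ from each component $C$ of type $u$, and put $\gamma_{u,m}(x_C)=b_m(C)$.
\end{proof}

\begin{prop}\label{prop:lift}
Let $\Phi:V(X)\to V(Y)$ be an isomorphism with $\Phi[X]=[Y]$, and let $\mathcal A$ be a countable family of subsets of $X$. There is a bijective coarse equivalence $f:X\to Y$ with $[f(A)]=\Phi[A]$ for all $A\in\mathcal A$.
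\end{prop}

\begin{proof}
Call systems $(B_t,\alpha_{t,a})$ on $X$ and $(B'_t,\alpha'_{t,a})$ on $Y$ \emph{matched} if they have the same indices and $\Phi[B_t]=[B'_t]$ for all $t$. The systems with one level are matched.

Given matched systems and a refinement $(D_u,\gamma_{u,m})$ of the first, we have $[B'_t]=\sum_{t(u,m)=t}\Phi[D_u]$. By (b), each $B'_t$ splits into pieces with these classes. Let $D'_u$ be one of the pieces belonging to $u$. By (a) there are bijections $\gamma'_{u,m}$ of bounded displacement from $D'_u$ onto all of them. This gives a matched refinement of the second system. The roles of $X$ and $Y$ can be exchanged.

Applying Lemma \ref{lem:refine} alternately on the two sides, we obtain a refining sequence of matched systems with the following properties. For each $r$, the $r$-components of $X$ and of $Y$ eventually lie in columns. Every singleton of $X$ or $Y$ is eventually a level. Every $A\in\mathcal A$ is eventually a union of levels.

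Since $\Phi(\iota)=\iota$, a level is a singleton exactly when its partner is. Put $f(x)=y$ if $\{x\}$ and $\{y\}$ are partners at some stage. Partnership respects inclusion of levels, so $f$ is a well-defined bijection that maps every level onto its partner. Hence $[f(A)]=\Phi[A]$ for $A\in\mathcal A$.

Let $x=\alpha_{t,a}(b)$ and $\tilde x=\alpha_{t,\tilde a}(b)$ lie in one column at some stage. Pass to a later stage at which $\{x\}$ is a level. There $b=\gamma_{u,m}(z)$ with $D_u=\{z\}$, so $D'_u$ is a singleton $\{z'\}$. With $b'=\gamma'_{u,m}(z')$ we get $f(x)=\alpha'_{t,a}(b')$ and $f(\tilde x)=\alpha'_{t,\tilde a}(b')$. Thus at every stage $f$ maps columns into columns, and so does $f^{-1}$. Both maps are therefore bornologous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The implication (1)$\Rightarrow$(2) is \cite[Proposition 2.3]{LL}, and (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. Proposition \ref{prop:lift} gives (4)$\Rightarrow$(1).

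Coarsely equivalent spaces have Morita equivalent uniform Roe algebras \cite[Theorem 4]{BNW}, and so isomorphic ordered $K_0$-groups. Conversely, let $\Phi$ be an order isomorphism, and represent the order unit $\Phi[X]$ by a function $m:Y\to\{0,\dots,n\}$. Its support is coarsely dense by Lemma \ref{lem:supp}. So $Y_m=\{(y,i):1\le i\le m(y)\}\subseteq Y\times\{1,\dots,n\}$ is coarsely equivalent to $Y$. The algebra $C^*_u(Y_m)$ is a full corner of $M_n(C^*_u(Y))$ whose unit has class $\Phi[X]$. Hence $X$ and $Y_m$ satisfy (4), and therefore (1).
\end{proof}

\begin{example}\label{ex}
Let $X,Y\subseteq\N$ be the unions of the intervals $(10^k,10^k+a_k]$, $k\ge1$, where $(a_k)$ repeats $1,1,4$ for $X$ and $1,2,3$ for $Y$. Both $K_0$-groups equal $\ell^\infty(\N,\Z)$ modulo the finitely supported sequences of sum zero, with unit $(a_k)$. Applying $(a,b,c)\mapsto(a,a+b,c-a)$ to consecutive triples gives a group isomorphism that preserves the unit. But a bijective coarse equivalence would map almost every interval of $X$ onto an interval of $Y$, which is impossible.
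\end{example}

\begin{rem}
If $V(Y)$ is cancellative, then $Y$ has asymptotic dimension zero \cite[Theorem 2.2]{LW}. So in Proposition \ref{prop:lift} it suffices to assume that one of the two spaces has asymptotic dimension zero.
\end{rem}

\section{Graphs and $2$-adic counting}

From now on $X$ and $Y$ are infinite connected graphs of degree at most $\Delta$, and $\Phi:V(X)\to V(Y)$ is an isomorphism. Everything we prove about $\Phi$ applies to $\Phi^{-1}$. We fix base points, both called $o$, and put $|x|=d(o,x)$. Connectedness of a subset refers to the induced subgraph, and $0\in\N$. We use Sekanina's theorem \cite{Sek}: the vertices of a finite connected graph can be listed so that consecutive ones are at distance at most $3$.

Let $\Z_2$ denote the $2$-adic integers. A sparse family $(D_k)$ is \emph{dyadic} if each $D_k$ is a disjoint union of connected sets of cardinality divisible by $2^{j_k}$, where $j_k\to\infty$.

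\begin{lem}\label{lem:dyadic}
Let $(D_k)$ be dyadic in $X$ and $(F_i)$ sparse in $Y$, with $\Phi[D]\propto[F]$. Put $n_i=\rk_i\Phi[D]$.
\begin{enumerate}
\item In $\Z_2$ we have $n_i\to0$ and $\sum_in_i=\sum_k|D_k|$.
\item If the two families have the same index set and $\Phi[D_S]\propto[F_S]$ for all $S$, then $n_i=|D_i|$ for almost all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $j$. By Sekanina's theorem, almost every $D_k$ splits into sets of $2^j$ points and diameter at most $3\cdot2^j$. So $[D]=2^ju+b\iota$, where $b\equiv\sum|D_k|\pmod{2^j}$. Apply $\Phi$ and take ranks. We find that $2^j$ divides almost all $n_i$, and that $\sum n_i\equiv b\pmod{2^j}$.

(2) The ranks of $\Phi[D_S]$ are almost all equal to $1_S(i)n_i$. So (1) gives $\sum_{i\in S}(n_i-|D_i|)\in\Z$ for every $S$. If infinitely many terms were non-zero, we could choose infinitely many with distinct $2$-adic valuations. Their subsums would take uncountably many values.
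\end{proof}

\begin{lem}\label{lem:digits}
Let $(F_i)_{i\in I}$ be sparse in $Y$.
\begin{enumerate}
\item Every connected $B\subseteq X$ with $\Phi[B]\propto[F]$ is finite.
\end{enumerate}
Now let $(C_k)_{k\in\N}$ be a sparse sequence of connected sets in $X$ with $\Phi[C]\propto[F]$.
\begin{enumerate}
\setcounter{enumi}{1}
\item For each $S\subseteq I$ there is $\tau S\subseteq\N$ with $\Phi[C_{\tau S}]\propto[F_S]$ and $\Phi[C_{\N\setminus\tau S}]\propto[F_{I\setminus S}]$.
\item If $|C_k|\to\infty$, there are injective sequences $(k_l)$ and $(i_l)$ with
$$\Phi\Big[\bigcup_{l\in S}C_{k_l}\Big]\propto\Big[\bigcup_{l\in S}F_{i_l}\Big]\qquad\text{for all }S\subseteq\N.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) An infinite connected set contains a ray $R$, and $[R]+\iota=[R]$. But $v+\iota\ne v$ whenever $v\propto[F]$.

(2) By Lemma \ref{lem:supp}, $C=A_1\cup A_2$ with $\Phi[A_1]\propto[F_S]$ and $\Phi[A_2]\propto[F_{I\setminus S}]$. A class that is $\propto$ both $[F_S]$ and $[F_{I\setminus S}]$ is compact, so $A_1\perp A_2$. Hence almost every $C_k$ lies in one of these two sets.

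(3) Passing to a subsequence, choose connected sets $D_k\subseteq C_k$ with $|D_k|=2^k$, and put $n_i=\rk_i\Phi[D]$. Lemma \ref{lem:dyadic}(1), applied to $D_{\tau S}$, gives
$$\sum_{i\in S}n_i-\sum_{k\in\tau S}2^k\in\Z\qquad(S\subseteq I).$$
Infinitely many $n_i$ are positive, and $n_i\to0$ in $\Z_2$. So we can choose $(i_l)$ such that the sets $b_l$ of positions of the binary digit $1$ in $n_{i_l}$ are non-empty and disjoint, with co-infinite union. Adding an integer to a $2$-adic number with infinitely many zeros and ones changes only finitely many digits. Therefore, for infinite $S$, the set $\tau\{i_l:l\in S\}$ equals $\bigcup_{l\in S}b_l$ up to a finite set. Take $k_l\in b_l$.
\end{proof}

The next proposition is what allows us to dispense with property A.

\begin{prop}\label{prop:ghost}
If $A\subseteq X$ is infinite, then $\Phi[A]$ is not a ghost. Hence $\Phi$ maps the ghosts onto the ghosts.
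\end{prop}

\begin{proof}
Suppose that $\Phi[A]=[q]$ is a ghost. Shrinking $A$, we may assume that $A=\{x_k\}$ and that the balls $F_k=B(x_k,k)$ form a sparse sequence.

\emph{Claim.} Let $\rho_k\le k$ tend to infinity, and put $G=\bigcup_kB(x_k,\rho_k)$. There is $W\subseteq Y$ with $[W]\propto\Phi[G]$, all of whose components $K$ are finite, such that
$$\|q1_B\|\le\tfrac18+\sup_K\|q1_{B\cap K}\|\qquad\text{for all }B\subseteq Y.$$

Indeed, $\Phi[G]+\Phi[X\setminus G]$ is an order unit. So $Y=W_1\cup W_2$ with $[W_1]\propto\Phi[G]$ and $[W_2]\propto\Phi[X\setminus G]$. In turn $A=A_1\cup A_2$ with $\Phi[A_j]\propto[W_j]$. Then $A_2\preceq X\setminus G$, so $A_2$ is finite and $[q]\propto[W_1]$. By Lemma \ref{lem:supp}(1), $q$ is within $1/16$ of a finite propagation operator supported on a bounded neighbourhood of $W_1$. For large $r$ this operator is block diagonal with respect to the components of $W=N_r(W_1)$. This gives the inequality. The components are finite by Lemma \ref{lem:digits}(1), and the claim is proved.

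Apply the claim with $\rho_k=k$. As $q$ is not compact, infinitely many components $K$ have $\|q1_K\|>3/4$. Their sizes tend to infinity, because $q$ is a ghost. By Lemma \ref{lem:digits}(3) there are a sparse sequence $(K_l)$ of such components and distinct indices $k_l$ with
\begin{equation}\label{eq:loc}
\Phi^{-1}[K_S]\propto\Big[\bigcup_{l\in S}F_{k_l}\Big]\qquad(S\subseteq\N).
\end{equation}
Let $L_l$ be the least cardinality of a set $B\subseteq K_l$ with $\|q1_B\|>1/2$. Again $L_l\to\infty$.

Now apply the claim with $\rho$ so slow that $|B(x_{k_l},\rho_{k_l})|=o(L_l)$. We get components $\tilde K_l$ of the new set $W$ with $\|q1_{K_l\cap\tilde K_l}\|>1/2$, so $|\tilde K_l|\ge L_l$. Passing to a subsequence, we may assume that $(\tilde K_l)$ is sparse. Since $\tilde K_l$ meets $K_l$, Lemma \ref{lem:digits}(2) shows that \eqref{eq:loc} also holds for $\tilde K_S$.

Choose connected $D_l\subseteq\tilde K_l$ such that $|D_l|\ge L_l/2$ is a power of $2$. By Lemma \ref{lem:dyadic}(2), $|D_l|=\rk_{k_l}\Phi^{-1}[D]$ for almost all $l$. But $\Phi^{-1}[D]\propto[G]$, so this rank is $O(|B(x_{k_l},\rho_{k_l})|)=o(L_l)$, a contradiction.
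\end{proof}

\begin{prop}\label{prop:sets}
For every $A\subseteq X$ there is $\Phi(A)\subseteq Y$ with $\Phi[A]\propto[\Phi(A)]\propto\Phi[A]$.
\end{prop}

\begin{proof}
Call $v$ \emph{geometric} if $v\propto[A]\propto v$ for some set $A$. Say that $w$ \emph{meets} $u$ if some non-ghost is $\propto$ both. By Proposition \ref{prop:ghost}, it suffices to prove that $v$ is geometric if and only if
\begin{center}
$v\propto w$ for every $w$ that meets each non-ghost $u\propto v$.
\end{center}

Suppose that $v\propto[A]\propto v$ and $v\not\propto w=[p]$. Choose distinct points $x_k\in A\setminus N_k(Z_{1/k}(p))$. Then $\{x_k\}\perp Z_\delta(p)$ for all $\delta$. So $w$ does not meet the non-ghost $[\{x_k\}]\propto v$.

Suppose instead that $v=[p]$ is not geometric. Then $v\not\propto[Z_{1/k}(p)]$ for all $k$. By Lemma \ref{lem:supp}(1) there are finite sets $F_k$ outside $N_k(Z_{1/k}(p)\cup\{o\})$ with $\|p1_{F_k}\|>1/2$. The set $W=X\setminus\bigcup_kN_k(F_k)$ contains $o$ and almost all points of each $Z_\delta(p)$. So $[W]$ meets every non-ghost $u\propto v$. On the other hand $v\not\propto[W]$, since $d(F_k,W)>k$.
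\end{proof}

The set $\Phi(A)$ is unique up to $\sim$. Up to $\sim$, the map $A\mapsto\Phi(A)$ is a bijection that preserves $\preceq$, $\perp$, finiteness and finite unions.

\begin{lem}\label{lem:family}
Let $(C_i)_{i\in I}$ be a sparse family of connected sets in $X$, and let $t_i\in C_i$. There are a sparse family $(C'_j)_{j\in J}$ of connected sets in $Y$, points $t'_j\in C'_j$, and a Boolean isomorphism $\theta:\mathcal P(I)/\mathrm{Fin}\to\mathcal P(J)/\mathrm{Fin}$ such that
$$\Phi(C_S)\sim C'_{\theta S}\quad\text{and}\quad\Phi(T_S)\sim T'_{\theta S}\qquad(S\subseteq I).$$
Here $T_S=\{t_i:i\in S\}$, and $T'_S$ is defined likewise.
\end{lem}

\begin{proof}
A \emph{splitting} of $A$ is a pair $(B,\tilde B)$ with $B\perp\tilde B$ and $B\cup\tilde B\sim A$. For large $r$ it agrees up to $\sim$ with the partition $(A\cap N_r(B),A\setminus N_r(B))$. Splittings are preserved by $\Phi$. By connectedness, the splittings of $C$ are the pairs $(C_S,C_{I\setminus S})$, up to $\sim$.

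We first show that $T'=\Phi(T)$ can be chosen thin. Every $B\subseteq T'$ is $\sim\Phi(T_S)$ for some $S$, so it belongs to a splitting of $T'$. Suppose that for each $n$ there are $d_n$ and infinitely many pairs $a,b\in T'$ with $n<d(a,b)\le d_n$. Choose such pairs $(a_l,b_l)$ for values $n_l$ that repeat every $n$ infinitely often, with the $l$-th pair at distance greater than $\max_{m\le l}n_m$ from the earlier pairs. For $B=\{a_l\}$ we have $d(b_l,B)>n_l$. So $T'\cap N_r(B)\perp T'\setminus N_r(B)$ fails for every $r$, a contradiction. Hence there is $n$ such that, for each $d$, only finitely many pairs in $T'$ have $n<d(a,b)\le d$. Replace $T'$ by a maximal subset with mutual distances greater than $n$. This set is thin.

Choose $W\sim\Phi(C)$ containing $T'$. By Lemma \ref{lem:digits}(1), all components of $N_r(W)$ are finite. For some $r$ they all meet $T'$. Otherwise choose, for each $r$, a component $K_r$ of $N_r(W)$ missing $T'$, and put $E=W\cap\bigcup_rK_r$. Since $d(W\cap K_r,W\setminus K_r)>r$, the set $E$ is infinite, $(E,W\setminus E)$ is a splitting, and $E\perp T'$. But no infinite $C_S$ satisfies $C_S\perp T$.

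Fix such an $r$, and let $(C'_j)$ be the components of $N_r(W)$. Suppose that, for some $d$, infinitely many pairs of distinct points of $T'$ lie in components at distance at most $d$, possibly equal. Choose infinitely many disjoint such pairs, and partition $T'$ so as to separate each of them. This partition is a splitting, so it is the image of some $(T_S,T_{I\setminus S})$. The image of $(C_S,C_{I\setminus S})$ then gives a partition of $N_r(W)$ into sets $P\perp\tilde P$ that separates almost all the chosen pairs. This is impossible, since the two points of each pair are joined inside $N_r(W)$ by steps of length at most $\max(d,1)$, along an escaping sequence of chains.

So $(C'_j)$ is sparse. After discarding finitely many members, each contains exactly one point $t'_j$ of $T'$. The bijection between the splittings of $C$ and of $C'$ defines $\theta$. Finally, $T_S$ is up to $\sim$ the largest set that is $\preceq$ both $T$ and $C_S$, so $\Phi(T_S)\sim T'_{\theta S}$.
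\end{proof}

\begin{defn}
Sparse sequences $(F_k)$ in $X$ and $(F'_k)$ in $Y$ \emph{correspond}, written $(F_k)\lr(F'_k)$, if $\Phi(F_S)\sim F'_S$ for all $S\subseteq\N$. Points count as singletons. We also declare any two bounded sequences of points to correspond. In the situation of Lemma \ref{lem:family}, we write $(i_k)\lr(j_k)$ for injective sequences with $\theta\{i_k:k\in S\}=\{j_k:k\in S\}$ for all $S$.
\end{defn}

Correspondence passes to subsequences. If $(i_k)\lr(j_k)$, then $(C_{i_k})\lr(C'_{j_k})$ and $(t_{i_k})\lr(t'_{j_k})$. Moreover each of $(i_k)$ and $(j_k)$ determines almost all terms of the other.

\begin{lem}\label{lem:subseq}
Every sequence of points has a subsequence that corresponds to a sequence of points. In Lemma \ref{lem:family}, every injective sequence in $I$ or $J$ has a subsequence that corresponds to one on the other side. Hence every escaping sequence of finite connected sets has a subsequence that corresponds to a sequence of connected sets.
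\end{lem}

\begin{proof}
Let $(x_k)$ be unbounded. We may assume that the balls $C_k=B(x_k,k)$ form a sparse sequence, and we apply Lemma \ref{lem:family} with $t_k=x_k$. Lemma \ref{lem:digits}(3) gives sequences with $\theta\{k_l:l\in S\}\subseteq\{j_l:l\in S\}$ modulo finite sets, for all $S$. Write $\theta\{k_l:l\in\N\}=\{j_l:l\in S_0\}$. Comparing $S$ with its complement shows that the inclusion is an equality for $S\subseteq S_0$. So $(x_{k_l})\lr(t'_{j_l})$ along $S_0$.

For the second statement, pass to a subsequence with $(t_{i_k})\lr(y_k)$. The points $y_k$ lie at bounded distance from points $t'_{j_k}$, and the $j_k$ are eventually distinct. Then $(i_k)\lr(j_k)$. The argument for $J$ is symmetric.
\end{proof}

An assertion ``for almost all $k$'', or an $O$-estimate, holds as soon as every subsequence has a further subsequence along which it holds. We will therefore use Lemma \ref{lem:subseq} to pass to subsequences without comment.

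\begin{lem}\label{lem:metric}
Let $(F_k)\lr(F'_k)$ and $(G_k)\lr(G'_k)$, and let $B\subseteq X$ and $B'\sim\Phi(B)$ be non-empty. Then
$$d(F'_k,G'_k)=O(d(F_k,G_k)+1)\quad\text{and}\quad d(F'_k,B')=O(d(F_k,B)+1).$$
\end{lem}

\begin{proof}
Let $(x_k)\lr(y_k)$. If $x_k\in B$, then $d(y_k,B')$ is bounded. If $x_k\in F_k$, then $d(y_k,F'_k)$ is bounded, since otherwise some infinite $S$ would have $\{y_k:k\in S\}\perp F'_S$. Choosing points that realize the distances, it thus suffices to prove the first estimate for sequences of points $(x_k)\lr(y_k)$ and $(z_k)\lr(w_k)$. Let $P_k$ be a geodesic from $x_k$ to $z_k$.

Suppose first that $(P_k)$ escapes. If $|P_k|$ is bounded, then $(z_k)\lr(y_k)$, so $d(y_k,w_k)$ is bounded. Otherwise we may assume that $|P_k|\to\infty$ and that $(P_k)\lr(P'_k)$ with $P'_k$ connected. Then
$$d(y_k,w_k)\le|P'_k|+O(1)=O(\rk_k\Phi[P]+1),$$
because $[P']\propto\Phi[P]$. Each $P_k$ is covered by two subpaths whose cardinality is the largest power of $2$ not exceeding $|P_k|$. So $\rk_k\Phi[P]\le2|P_k|$ for almost all $k$, by Lemma \ref{lem:dyadic}(2).

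Suppose now that all $P_k$ meet one finite set. Then $d(x_k,z_k)\ge|x_k|+|z_k|-O(1)$, so it suffices to show that $|y_k|=O(|x_k|+1)$. We may assume that $(x_k)$ escapes and that geodesics from $o$ to $x_k$ converge to a ray. Choose escaping points $a_l$ on the ray with $(a_l)\lr(b_l)$. Then choose $k_l$ increasing, and so large that the geodesic to $x_{k_l}$ passes through $a_l$ and $|x_{k_l}|\ge|b_l|$. The first case, applied to $(a_l)$ and $(x_{k_l})$, gives $|y_{k_l}|\le|b_l|+O(|x_{k_l}|)=O(|x_{k_l}|)$.
\end{proof}

\section{Approximate maps and classification}

Let $\varepsilon:X\to[1,\infty)$ tend to infinity. We call $g:X\to Y$ an \emph{$\varepsilon$-approximation} of $\Phi$ if, whenever $(x_k)$ escapes and $(x_k)\lr(y_k)$,
$$d(g(x_k),y_k)\le\varepsilon(x_k)\qquad\text{for almost all }k.$$

\begin{prop}\label{prop:approx}
An $\varepsilon$-approximation exists for every such $\varepsilon$.
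\end{prop}

\begin{proof}
We spread connected sets densely over $X$, and give each an address that $\Phi$ must preserve.

\emph{Step 1: the family.} Put $Q(s)=2^{s^6}$. Choose $s:X\to\N$ tending to infinity, with $Q(s(x))^2\le\varepsilon(x)$ for almost all $x$, and
\begin{equation}\label{eq:slow}
|s(x)-s(y)|\le1\quad\text{whenever}\quad d(x,y)\le Q(s(x))^3.
\end{equation}
A non-decreasing function of $|x|$ with sufficiently long steps will do. We also take $\min s$ large in terms of $\Delta$. The counts below use that $Q(s+c)=Q(s)^{1+o(1)}$ and $\Delta^{(s+c)^5}=Q(s)^{o(1)}$ as $s\to\infty$, for fixed $c$.

Take a maximal family of connected sets $C_i$ with points $t_i\in C_i$, $i\in I$, such that, with $s_i=s(t_i)$,
$$|C_i|=q_i:=Q(s_i),\qquad d(C_i,C_{\ti})>\min(s_i,s_{\ti})\quad(i\ne\ti).$$
It is a dyadic family. Maximality gives
\begin{equation}\label{eq:max}
K\text{ connected},\quad x\in K,\quad d(K,C)>s(x)\quad\Longrightarrow\quad|K|<Q(s(x)).
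\end{equation}
Let $i(x)$ be the index of a member nearest to $x$. By \eqref{eq:max} and \eqref{eq:slow}, $d(x,C_{i(x)})\le2Q(s(x))$ and $|s_{i(x)}-s(x)|\le2$. Let $(C'_j)_{j\in J}$, $t'_j$ and $\theta$ be given by Lemma \ref{lem:family}.

\emph{Step 2: labels.} Call a function $u$ on $I$ \emph{visible} if there is a function $u'$ on $J$ with $u'(j_k)=u(i_k)$ for almost all $k$ whenever $(i_k)\lr(j_k)$. Any function of finitely many visible functions is visible.

If $u$ is integer-valued with $1\le u(i)\le2^{-s_i}q_i$, choose connected $D_i\subseteq C_i$ with $|D_i|=2^{s_i}u(i)$. By Lemma \ref{lem:dyadic}(2), the function $j\mapsto\rk_j\Phi[D]$ shows that $2^{s_i}u(i)$ is visible. Taking $u=1$, we see that $s_i$ is visible; we write $s'_j$ for its companion on $J$. Hence $u$ itself is visible. Expanding in base $2^{-s_i}q_i\ge q_i^{1/2}$, we conclude that \emph{every $u:I\to\N$ with $u(i)\le q_i^9$ is visible}.

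\emph{Step 3: neighbours.} Say that $\ti$ is \emph{$(a,b)$-near} $i$ if there is a finite connected set $K$ with $d(K,C_i)\le b$ and $d(K,C_{\ti})\le b$, such that $|K|=1$ or $d(K,C)>a$. Use the same definition on $J$. Let
\begin{align*}
E_1(i)&=\{\ti:\ti\text{ is }(s_i^3,\,2s_i^3)\text{-near }i\},\\
E'(j)&=\{\tj:\tj\text{ is }((s'_j)^2,\,(s'_j)^4)\text{-near }j\},\\
E_2(i)&=\{\ti:\ti\text{ is }(2s_i,\,s_i^5)\text{-near }i\}.
\end{align*}
Then $i\in E_1(i)\subseteq E_2(i)$. If $(i_k)\lr(j_k)$ and $(\ti_k)\lr(\tj_k)$, then for almost all $k$
\begin{equation}\label{eq:near}
\ti_k\in E_1(i_k)\ \Longrightarrow\ \tj_k\in E'(j_k)\ \Longrightarrow\ \ti_k\in E_2(i_k).
\end{equation}
Indeed, if the witnesses $K_k$ are singletons, apply Lemma \ref{lem:metric} to the two members of the family. Otherwise $(K_k)$ escapes, so along a subsequence it corresponds to a sequence of connected sets. These are witnesses on the other side, by both estimates of Lemma \ref{lem:metric}.

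A witness $K$ for $\ti\in E_2(i)$ contains a point $x$ within $s_i^5$ of $C_i$, and $s(x)\le s_i+1\le2s_i$. Either $K=\{x\}$, or $K$ lies in the component of $x$ in $\{y:d(y,C)>2s_i\}$. By \eqref{eq:max} that component has at most $Q(s_i+1)$ points. Hence $|s_{\ti}-s_i|\le2$ and
$$|E_2(i)|\le q_i\Delta^{s_i^5+1}\cdot Q(s_i+1)\cdot\Delta^{s_i^5+1}\le q_i^3.$$
The same count, started from $C_{\ti}$ for each of the five possible values of $s_i$, shows that $\ti$ lies in at most $q_{\ti}^3$ of the sets $E_2(i)$. So $\ti$ shares such a set with at most $q_{\ti}^7$ other indices. A greedy colouring now gives $\lambda:I\to\N$ that is injective on every $E_2(i)$ and satisfies $s_i\le\lambda(i)\le q_i^8$. It is visible, with companion $\lambda'$.

For $j\in J$ and $n\in\N$, let $j\cdot n$ be some element of $E'(j)$ at which $\lambda'$ equals $n$, if there is one. If $(i_k)\lr(j_k)$, $(\ti_k)\lr(\tj_k)$ and $\ti_k\in E_1(i_k)$, then
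\begin{equation}\label{eq:step}
j_k\cdot\lambda(\ti_k)=\tj_k\qquad\text{for almost all }k.
\end{equation}
Indeed, the left side is defined by \eqref{eq:near}, and it escapes because $\lambda(\ti_k)\to\infty$. Along a subsequence it corresponds to indices that lie in $E_2(i_k)$ and have label $\lambda(\ti_k)$. These indices must be $\ti_k$.

Join $i$ and $\ti$ by an edge if $\ti\in E_1(i)$ and $i\in E_1(\ti)$. We claim that this locally finite graph on $I$ is connected. Call $x$ \emph{close} if $d(x,C)\le(s(x)+4)^3$. Take a simple path in $X$ between two members of the family, and let $x,\tilde x$ be successive close vertices on it. Let $K$ be the set of vertices strictly between them, or $K=\{x\}$ if there are none. By \eqref{eq:slow} and \eqref{eq:max}, applied to an initial segment of $K$, we have $|K|\le Q(s(x)+1)$. So $s$ is within $1$ of $s(x)$ on $K\cup\{\tilde x\}$, and $s_{i(x)}$ and $s_{i(\tilde x)}$ are within $3$ of $s(x)$. Since $(s(x)+5)^3+1\le2(s(x)-3)^3$, the set $K$ witnesses that $i(x)$ and $i(\tilde x)$ are equal or adjacent. This proves the claim.

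\emph{Step 4: a successor map.} Give $i$ the weight $q_i$. Partition the graph $I$ into finite connected \emph{blocks}, each of more than twice the total weight of the previous one. To do so, take a large connected set of unused vertices containing the first unused vertex, add the finite components of the remaining unused vertices, and repeat. List each block by Sekanina's theorem, and let $\sigma$ be the successor map. It is a partial injection of $I$ whose orbits are the blocks.

For $i\in\dom\sigma$ choose $i=i^0,i^1,i^2,i^3=\sigma(i)$ with $i^n\in E_1(i^{n-1})$. For $n=1,2,3$ put $u_n(i)=\lambda(i^n)$, and let $u_n=0$ outside $\dom\sigma$. These functions are visible by Step 2. Define
$$\sigma'(j)=((j\cdot u'_1(j))\cdot u'_2(j))\cdot u'_3(j)$$
whenever $u'_1(j)\ne0$ and the right side exists. Let $(i_k)\lr(j_k)$. By \eqref{eq:step}, for almost all $k$ we have $i_k\in\dom\sigma$ if and only if $j_k\in\dom\sigma'$. If this holds, then $(\sigma i_k)\lr(\sigma'j_k)$ along a subsequence. Testing on sequences, we obtain, modulo finite sets,
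\begin{equation}\label{eq:conj}
\theta(\dom\sigma)=\dom\sigma',\qquad\theta(\sigma S)=\sigma'(\theta S)\quad(S\subseteq I).
\end{equation}

So no two disjoint infinite subsets of $\dom\sigma'$ have the same image. After removing finitely many points from its domain, we may therefore assume that $\sigma'$ is injective. Its orbits are finite. Indeed, an infinite orbit $P$ satisfies $\sigma'P=P$ modulo finite sets, whereas $S\setminus\sigma S$ is infinite for every infinite $S\subseteq I$.

Put $S^\pm=\bigcup_{n\ge0}\sigma^{\pm n}S$, and likewise on $J$. Since orbits are finite, $S^\pm$ is, modulo finite sets, the least set $P\supseteq S$ with $\sigma^{\pm1}P\setminus P$ finite. The same holds on $J$. So \eqref{eq:conj} gives $\theta(S^\pm)=(\theta S)^\pm$.

\emph{Step 5: addresses.} Define
$$w_\pm(i)=\sum_{\ti\in\{i\}^\pm}q_{\ti},\qquad w'_\pm(j)=\sum_{\tj\in\{j\}^\pm}\rk_{\tj}\Phi[C].$$
Let $(i_k)\lr(j_k)$. We may assume that the terms lie in distinct orbits on both sides. By Step 4, the dyadic sequence $(C_{\{i_k\}^\pm})$ corresponds to $(C'_{\{j_k\}^\pm})$. So Lemma \ref{lem:dyadic}(2) gives $w'_\pm(j_k)=w_\pm(i_k)$ for almost all $k$. Thus $w=(w_+,w_-)$ is visible.

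It is also injective. The sum $w_+(i)+w_-(i)$ lies between the weight of the block of $i$ and twice that weight, so it determines the block. Then $w_+(i)$ determines $i$.

Let $\varphi(i)$ be an index with $w'(\varphi(i))=w(i)$, if there is one. If $(i_k)\lr(j_k)$, then the $\varphi(i_k)$ are eventually defined and distinct. Along a subsequence they correspond to indices with address $w(i_k)$, that is, to $i_k$. Hence $\varphi(i_k)=j_k$ for almost all $k$.

Put $g(x)=t'_{\varphi(i(x))}$, or $g(x)=o$ if this is undefined. We have $d(x,t_{i(x)})\le3Q(s(x)+2)$. So if $(x_k)$ escapes and $(x_k)\lr(y_k)$, Lemma \ref{lem:metric} gives $d(g(x_k),y_k)=O(Q(s(x_k)+2))$. This is eventually at most $Q(s(x_k))^2\le\varepsilon(x_k)$.
\end{proof}

\begin{prop}\label{prop:inj}
If $\Phi[X]=[Y]$, then for every $\varepsilon$ there is an $\varepsilon$-approximation that is injective on a cofinite set.
\end{prop}

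\begin{proof}
Choose $\eta:X\to[1,\infty)$ tending to infinity, with $\eta(x)^3\le\min(\varepsilon(x),|x|)$ for almost all $x$. Let $g$ be an $\eta$-approximation, and put $U(x)=B(g(x),\eta(x)^2)$. By Lemma \ref{lem:metric}, $|x|=O(|g(x)|+1)$, so $U(x)$ escapes when $x$ does. Any $f$ with $f(x)\in U(x)$ for almost all $x$ is an $\varepsilon$-approximation. By Hall's theorem, it suffices to show that $|F|\le|\bigcup_{x\in F}U(x)|$ for all finite sets $F$ outside some fixed finite set.

Otherwise there is an escaping sequence $(F_k)$ for which $G_k=\bigcup_{x\in F_k}U(x)$ has $|G_k|<|F_k|$. Let $r_k$ be the largest power of $2$ not exceeding $\min_{F_k}\eta$. Each component $K$ of $N_{r_k}(F_k)$ has $|K|\ge|K\cap F_k|+r_k$. So it contains a connected set whose size is a multiple of $r_k$ and at least $|K\cap F_k|$. Let $D_k$ be the union of these sets, so that $|D_k|\ge|F_k|$. Passing to a subsequence, we may assume that $(D_k)$ is dyadic and $(G_k)$ is sparse.

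We claim that $W\setminus G_S$ is finite whenever $W\sim\Phi(D_S)$. Take an escaping sequence $(y_l)$ in $W$, with $(x_l)\lr(y_l)$. The $x_l$ lie at bounded distance from $D_S$, so $d(x_l,z_l)=O(\eta(z_l))$ for some escaping points $z_l\in F_S$. By Lemma \ref{lem:metric}, $d(y_l,g(z_l))=O(\eta(z_l))$. So eventually $y_l\in U(z_l)\subseteq G_S$, as claimed.

Now Lemma \ref{lem:dyadic}(2) gives $\rk_k\Phi[D]=|D_k|$ for almost all $k$, with ranks taken in $(G_k)$. Since $\Phi[D]\le[Y]$, this class is represented in $C^*_u(Y)$ itself. By Lemma \ref{lem:supp}(1), $\Phi[D]\le[W]$ for some $W\sim\Phi(D)$. Hence $\Phi[D]\le[G]+a\iota$ for some $a$. It follows that $|F_k|\le|D_k|\le|G_k|$ for almost all $k$, a contradiction.
\end{proof}

It remains to pass from arbitrarily slowly growing errors to bounded ones.

\begin{proof}[Proof of Theorem \ref{thm:B}]
A coarse equivalence of connected graphs is a quasi-isometry, and a bijective one is bi-Lipschitz. The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4), and the invariance of $V$ under quasi-isometry, follow as in Theorem \ref{thm:A}. A graph is finite exactly when all its classes are compact, and then $(V(X),[1])=(\N,|X|)$. So let $X$ and $Y$ be infinite, and let $\Phi:V(X)\to V(Y)$ be an isomorphism. We speak of the \emph{unital case} if $\Phi[X]=[Y]$.

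Put $\varepsilon_0(z)=|z|+1$ on $X\sqcup Y$, and fix $\varepsilon_0$-approximations $f_0$ of $\Phi$ and $h_0$ of $\Phi^{-1}$. Let $\mathcal K$ be the set of pairs of maps $f:X\to Y$, $h:Y\to X$ that are pointwise within $2\varepsilon_0$ of $f_0$ and $h_0$. It is a product of finite sets, hence compact. Every pair of $\varepsilon_0$-approximations lies in $\mathcal K$ after a change at finitely many points.

Call $(f,h)$ \emph{$L$-good at $x\in X$} if
\begin{itemize}
\item $d(f(x),f(\tilde x))\le L$ for all neighbours $\tilde x$ of $x$;
\item $d(hf(x),x)\le L$;
\item in the unital case, $f^{-1}(f(x))=\{x\}$.
\end{itemize}
Define goodness at $y\in Y$ symmetrically. These conditions are closed in $\mathcal K$. We claim that some pair is $L$-good at almost all points, for some $L$.

Suppose not. By compactness, for each $L\geq1$ there is a finite set $O_L\subseteq\{z\in X\sqcup Y:|z|>L\}$ such that no pair in $\mathcal K$ is $L$-good at all points of $O_L$. Let $\tilde O_L$ be the finite set consisting of these points, their neighbours, and all their images under pairs in $\mathcal K$. The function
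$$\varepsilon(z)=\min\big(\{\varepsilon_0(z)\}\cup\{\sqrt L:z\in\tilde O_L\}\big)$$
tends to infinity. Propositions \ref{prop:approx} and \ref{prop:inj} give a pair $(f,h)\in\mathcal K$ of $\varepsilon$-approximations, injective on cofinite sets in the unital case. By symmetry, we may assume that for infinitely many $L$ it fails to be $L$-good at a point $x_L\in O_L\cap X$.

Along a subsequence $(x_L)\lr(y_L)$. Any sequence of neighbours $\tilde x_L$ also corresponds to $(y_L)$, so eventually $d(f(x_L),f(\tilde x_L))\le2\sqrt L$. Next, $d(f(x_L),y_L)\le\sqrt L$, while $L<|x_L|=O(|y_L|)$. So $(f(x_L))$ escapes, and we may assume $(z_L)\lr(f(x_L))$. Then $d(z_L,x_L)=O(\sqrt L)$ by Lemma \ref{lem:metric}, and $d(hf(x_L),z_L)\le\sqrt L$ eventually. In the unital case the third condition holds at almost all points. So $(f,h)$ is $L$-good at $x_L$ for large $L$ in the subsequence. This contradiction proves the claim.

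A pair that is $L$-good at almost all points consists of Lipschitz maps that are coarse inverses of each other. So $X$ and $Y$ are quasi-isometric.

In the unital case, $f$ and $h$ are moreover injective on cofinite sets. Shifting along a ray injects a graph into any of its cofinite subsets with bounded displacement. Composing with such shifts, we may assume that $f$ and $h$ are injective. The Schr\"oder--Bernstein construction then gives a bijection $X\to Y$ that agrees at each point with $f$ or with $h^{-1}$. It is at bounded distance from $f$, so it is a bi-Lipschitz equivalence.
\end{proof}

Theorems \ref{thm:A} and \ref{thm:B} have a natural common generalization, which we have not been able to settle.

\begin{question}
Does $(V(X),[1])$ classify the uniform Roe algebras of all bounded geometry metric spaces? In particular, does it do so for countable groups that are neither locally finite nor finitely generated?
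\end{question}

\end{document}
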